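\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pt}[1]{\mathbf{#1}}
\newcommand{\va}{\pt{a}}
\newcommand{\vb}{\pt{b}}
\newcommand{\vp}{\pt{p}}
\newcommand{\vv}{\pt{v}}
\newcommand{\vz}{\pt{z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
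\newtheorem{exm}[thm]{Example}

\title[The product criterion for free sums]{A doubling proof of the
product criterion for free sums of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J \oplus \K$ be a free sum of convex sets in $\R^n$.  When the
summands are rational polytopes, Beck, Jayawant, and McAllister proved
that Braun's product formula for the Ehrhart series, and its
multivariate analogue, hold exactly when the polar dual of some
summand is a lattice polyhedron.  We give a short, self-contained
proof.  Its main step compares the first integer dilate containing a
lattice point $\va$ with the first one containing $2\va$.  This step
needs neither rationality nor compactness, so it also answers their
question about arbitrary convex sets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For convex sets $\J, \K \subseteq \R^n$, put $\J \oplus \K :=
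\conv(\J \cup \K)$.  As in~\cite{BJM}, this set is a \emph{free sum}
if both summands contain the origin and some element of
$\mathsf{SL}_n(\Z)$ carries their linear spans $\lin \J$ and $\lin \K$
to orthogonal coordinate subspaces.  Let $S_\Z$ denote the set of
lattice points of a set $S$.  The lattice points of $\cone \J :=
\{(\va, \lambda) : \lambda \ge 0,\ \va \in \lambda\J\}$ are listed by
the formal series
\[
  \sigma_{\cone \J}(\vz, t) := \sum_{k \in \Z_{\ge 0}} \;
  \sum_{\va \in (k\J)_\Z} \vz^{\va} t^k ,
  \qquad \vz^{\va} := z_1^{a_1} \dotsm z_n^{a_n} .
\]
If $\J$ is bounded, setting $z_1 = \dots = z_n = 1$ gives the
\emph{Ehrhart series} $\Ehr_\J(t)$.  The question is which free sums
satisfy the \emph{multivariate Braun equation}
\begin{equation}\label{eq:multi}
  \sigma_{\cone(\J \oplus \K)}(\vz, t)
  = (1 - t)\, \sigma_{\cone \J}(\vz, t)\, \sigma_{\cone \K}(\vz, t)
\end{equation}
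or its specialization
\begin{equation}\label{eq:uni}
  \Ehr_{\J \oplus \K}(t) = (1 - t) \Ehr_\J(t) \Ehr_\K(t) .
\end{equation}

Let $\cP$ be a rational polytope containing the origin, and let
$\den \cP$ be the least common denominator of the coordinates of its
vertices.  By Ehrhart's theorem~\cite{Ehrhart}, $\delta_\cP(t) :=
(1 - t^{\den \cP})^{\dim \cP + 1} \Ehr_\cP(t)$ is a polynomial.  The
\emph{dual} of $\cP$ is
\[
  \cP^\vee := \{ \varphi \in (\lin \cP)^* : \varphi \le 1
  \text{ on } \cP \} .
\]
It is a \emph{lattice polyhedron} if each of its vertices takes
integer values on $(\lin \cP)_\Z$, and $\cP$ is \emph{reflexive} if
$\cP$ and $\cP^\vee$ are lattice polytopes.  Braun~\cite{Braun} proved
\eqref{eq:uni} for lattice polytopes with the origin in their relative
interiors, provided that one of them is reflexive.  Beck, Jayawant,
and McAllister found the exact condition, and our purpose is to give a
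simpler proof of their theorem.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{BJM}}; proved on
p.~\pageref{proof:polytopes}]
\label{thm:polytopes}
For a free sum $\cP \oplus \cQ$ of rational polytopes, the following
are equivalent:
\begin{enumerate}[{\rm (a)}]
  \item $\cP^\vee$ or $\cQ^\vee$ is a lattice polyhedron;
  \item $\cP$ and $\cQ$ satisfy equation \eqref{eq:multi};
  \item $\cP$ and $\cQ$ satisfy equation \eqref{eq:uni};
  \item $\displaystyle
    \delta_{\cP \oplus \cQ}(t) =
    \frac{(1-t)(1-t^{\lcm(\den\cP,\den\cQ)})^{\dim\cP + \dim\cQ + 1}}
         {(1-t^{\den\cP})^{\dim\cP + 1}(1-t^{\den\cQ})^{\dim\cQ + 1}}
    \, \delta_\cP(t)\, \delta_\cQ(t)$.
\end{enumerate}
For lattice polytopes, {\rm (d)} reads $\delta_{\cP \oplus \cQ} =
\delta_\cP\, \delta_\cQ$.
\end{thm}

The proof is shortest if one first forgets that the summands are
polytopes.  Extending a term that Royer~\cite{Royer} uses for rational
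polytopes, call a convex set $\J$ containing the origin
\emph{semi-reflexive} if
\[
  (\lambda \J)_\Z = (\floor{\lambda} \J)_\Z
  \qquad \text{for all real } \lambda \ge 0 .
\]

\begin{thm}[proved on pp.~\pageref{proof:if}
and~\pageref{proof:onlyif}]
\label{thm:convex}
A free sum $\J \oplus \K$ of arbitrary convex sets satisfies
\eqref{eq:multi} if and only if $\J$ or $\K$ is semi-reflexive.
\end{thm}

A compact set $\J$ is semi-reflexive exactly when
$\min\{\lambda \ge 0 : \va \in \lambda\J\}$ is an integer for every
lattice point $\va$ lying in some dilate of $\J$.  In the language
of~\cite{BJM}, this says that the lower lattice envelope of $\cone \J$
is the set of lattice points on its lower envelope.  So the ``if''
half of Theorem~\ref{thm:convex} contains the other main result of
that paper, \cite[Theorem~1.2]{BJM}.  The ``only if'' half is the
converse that was left open there for general convex sets.

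We know of three earlier proofs of Theorem~\ref{thm:polytopes} or of
parts of it.  The original proof decomposes the cone along shifted
copies of a lower envelope, spaced according to the denominator of
$\cP^\vee$, and studies which copies contain lattice points.
Bruns~\cite{Bruns} works with normality of monoid algebras, using
Hochster's theorem and Serre's criterion.  The shortest of the three,
and the closest to ours, is Stapledon's proof~\cite{StaFree} of the
univariate statement for lattice polytopes.  Two ideas used below
already appear there: real dilation factors add in a free sum, and
rounding up fails to respect addition for two numbers with fractional
parts in $(0, \frac12]$.  To find such numbers and rule out
cancellation, Stapledon uses the weighted $h^*$-polynomial, the
nonnegativity of its coefficients~\cite{StaWeighted}, and a formula
for its exponents modulo~$1$ in terms of facet
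volumes~\cite{StaMonodromy}.

Our proof needs none of these tools.  We compare the two sides of
\eqref{eq:multi} one lattice point at a time, so that the absence of
cancellation is visible at once.  Necessity then takes a few lines of
doubling, ending in a limit of the kind familiar from
Hyers~\cite{Hyers}.  The remaining ingredients are known, and we prove
them in full.  Sufficiency is in essence Braun's count by layers; see
also Luo~\cite[Section~4]{Luo}.  The link between semi-reflexivity and
duals goes back to Hibi~\cite{Hibi}.  Criteria of a similar shape, for
integral closures of powers of sums of monomial ideals, were given by
Banerjee and H\`a~\cite{BH}.

Section~\ref{sec:heights} turns both Braun equations into the
additivity of an integer-valued function.
Sections~\ref{sec:sufficient} and~\ref{sec:necessary} prove the two
halves of Theorem~\ref{thm:convex} and deduce
Theorem~\ref{thm:polytopes}.  Section~\ref{sec:affine}, on which
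nothing else depends, applies the same argument to summands that meet
at a rational point.

\section{Heights of lattice points in free sums}
\label{sec:heights}

Let $\J$ be a convex set containing the origin.  Its dilates are
nested: $\lambda\J \subseteq \mu\J$ for $0 \le \lambda \le \mu$.  Put
$\pos \J := \bigcup_{\lambda \ge 0} \lambda \J$, and define the
\emph{height} of a point $\va \in (\pos \J)_\Z$ by
\[
  h_\J(\va) := \min \{ k \in \Z_{\ge 0} : \va \in k\J \} .
\]
By nestedness,
\begin{equation}\label{eq:series}
  \sigma_{\cone \J}(\vz, t)
  = \sum_{\va \in (\pos \J)_\Z} \vz^{\va}\, \frac{t^{h_\J(\va)}}{1-t} .
\end{equation}

Now let $\J \oplus \K$ be a free sum.  For $\va \in \lin \J$ and
$\vb \in \lin \K$, the sum $\va + \vb$ determines $\va$ and $\vb$, and
it is a lattice point exactly when both of them are.  By convexity,
$k(\J \oplus \K)$ is the union of the sets $\lambda\J + \mu\K$ over
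real $\lambda, \mu \ge 0$ with sum $k$.  Hence
\begin{equation}\label{eq:split}
  \va + \vb \in k(\J \oplus \K)
  \iff
  \va \in \lambda\J \text{ and } \vb \in \mu\K
  \text{ for some } \lambda + \mu = k .
\end{equation}
In particular, the lattice points of $\pos(\J \oplus \K)$ are the sums
$\va + \vb$ with $\va \in (\pos \J)_\Z$ and $\vb \in (\pos \K)_\Z$,
each arising once.

\begin{prop}\label{prop:additive}
A free sum $\J \oplus \K$ satisfies \eqref{eq:multi} if and only if
\begin{equation}\label{eq:additive}
  h_{\J \oplus \K}(\va + \vb) = h_\J(\va) + h_\K(\vb)
  \quad \text{for all } \va \in (\pos \J)_\Z,\ \vb \in (\pos \K)_\Z .
\end{equation}
The inequality $\le$ in \eqref{eq:additive} always holds.  If $\J$ and
$\K$ are bounded, then \eqref{eq:multi} and \eqref{eq:uni} are
equivalent.
\end{prop}

\begin{proof}
For the inequality, take $\lambda = h_\J(\va)$ and $\mu = h_\K(\vb)$
in \eqref{eq:split}.  By \eqref{eq:series}, the left side of
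\eqref{eq:multi} minus the right side is
\[
  \sum_{\va, \vb} \vz^{\va + \vb} \,
  \frac{t^{h_{\J \oplus \K}(\va + \vb)} - t^{h_\J(\va) + h_\K(\vb)}}
       {1 - t} .
\]
By the inequality, each fraction is a sum of powers of $t$, and this
sum is empty exactly when the two exponents agree.  So the series has
nonnegative coefficients, and it vanishes if and only if
\eqref{eq:additive} holds.  For bounded summands we may set
$z_1 = \dots = z_n = 1$, and no terms cancel.
\end{proof}

\section{Sufficiency of semi-reflexivity for the Braun equation}
\label{sec:sufficient}

In terms of heights, $\J$ is semi-reflexive if and only if
$h_\J(\va) \le \lambda$ whenever $\va \in (\lambda\J)_\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}, ``if'' direction]
\phantomsection\label{proof:if}
Say $\J$ is semi-reflexive.  Given $\va$ and $\vb$ as in
\eqref{eq:additive}, put $k := h_{\J \oplus \K}(\va + \vb)$.  By
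\eqref{eq:split}, $\va \in \lambda\J$ and $\vb \in (k - \lambda)\K$
for some $\lambda$.  Since $h_\J(\va) \le \lambda$, we get
$\vb \in (k - h_\J(\va))\K$, and so $h_\J(\va) + h_\K(\vb) \le k$.
Proposition~\ref{prop:additive} now gives \eqref{eq:multi}.
\end{proof}

For polytopes, semi-reflexivity can be read from the dual.  The next
proposition extends a result of Hibi~\cite{Hibi}.  It appears, with
much the same proof, in \cite[Proposition~3.2]{BJM} and
\cite[Theorem~1]{Royer}.

\begin{prop}\label{prop:dual}
A rational polytope $\cP$ containing the origin is semi-reflexive if
and only if $\cP^\vee$ is a lattice polyhedron.
\end{prop}

\begin{proof}
Both conditions hold for $\cP = \{\pt{0}\}$.  Otherwise, using one
inequality for each facet of $\cP$, write
\[
  \lambda\cP = \{ \va \in \lin \cP : \varphi_i(\va) \le \lambda
  \text{ and } \psi_j(\va) \le 0 \text{ for all } i, j \}
  \qquad (\lambda \ge 0) .
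\]
The $\varphi_i$ come from the facets that miss the origin, so by polar
duality they are the vertices of $\cP^\vee$.  If they are
integer-valued on $(\lin \cP)_\Z$, then replacing $\lambda$ by
$\floor{\lambda}$ loses no lattice point.

Conversely, let $\cP$ be semi-reflexive, and let $F$ be the facet on
which $\varphi_i = 1$.  A lattice point $\va$ of the cone $\pos F :=
\bigcup_{\lambda \ge 0} \lambda F$ lies in $\varphi_i(\va)\cP$, hence
in $\floor{\varphi_i(\va)}\cP$, which forces $\varphi_i(\va) \in \Z$.
This cone is full-dimensional in the rational subspace $\lin \cP$, so
it has a lattice point $\pt{w}$ in its relative interior.  For any
$\pt{u} \in (\lin \cP)_\Z$ and a large integer $N$, we have
$N\pt{w} + \pt{u} \in \pos F$.  Therefore $\varphi_i(\pt{u}) =
\varphi_i(N\pt{w} + \pt{u}) - N\varphi_i(\pt{w}) \in \Z$.
\end{proof}

\section{Necessity of semi-reflexivity for the Braun equation}
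\label{sec:necessary}

If doubling a lattice point fails to double its height, then that
point appears at least half a step before its height.  Two such
points, one from each summand, together save a whole step.

\begin{proof}[Proof of Theorem~\ref{thm:convex}, ``only if''
direction]
\phantomsection\label{proof:onlyif}
Assume \eqref{eq:multi}, and hence \eqref{eq:additive}.  Suppose that
$h_\J(2\va) \le 2h_\J(\va) - 1$ and $h_\K(2\vb) \le 2h_\K(\vb) - 1$
for some $\va \in (\pos \J)_\Z$ and $\vb \in (\pos \K)_\Z$.  Halving
gives
\[
  \va \in \bigl(h_\J(\va) - \tfrac12\bigr)\J
  \qquad \text{and} \qquad
  \vb \in \bigl(h_\K(\vb) - \tfrac12\bigr)\K .
\]
Then $h_{\J \oplus \K}(\va + \vb) \le h_\J(\va) + h_\K(\vb) - 1$ by
\eqref{eq:split}, contradicting \eqref{eq:additive}.

Since heights are integers, one summand, say $\J$, therefore satisfies
$h_\J(2\va) \ge 2h_\J(\va)$ for all $\va \in (\pos \J)_\Z$.  If
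$\va \in (\lambda\J)_\Z$, iterating this inequality yields
\[
  2^m h_\J(\va) \le h_\J(2^m \va) \le \ceil{2^m \lambda}
  < 2^m \lambda + 1 \qquad (m = 1, 2, \dots) .
\]
Divide by $2^m$ and let $m \to \infty$ to get $h_\J(\va) \le \lambda$.
Thus $\J$ is semi-reflexive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
\phantomsection\label{proof:polytopes}
Theorem~\ref{thm:convex} and Proposition~\ref{prop:dual} give
(a)$\iff$(b), and Proposition~\ref{prop:additive} gives (b)$\iff$(c).
The nonzero vertices of $\cP \oplus \cQ$ are those of $\cP$ together
with those of $\cQ$, so $\den(\cP \oplus \cQ) = \lcm(\den \cP,
\den \cQ)$.  Also $\dim(\cP \oplus \cQ) = \dim \cP + \dim \cQ$.  Hence
(d) is (c) rewritten by means of the definition of $\delta$.
\end{proof}

\begin{exm}
Let $\J$ and $\K$ be copies of the open interval $(-1, 1)$ on the two
axes of $\R^2$.  In each summand, $1$ has height $2$ while $2$ has
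height $3$.  Accordingly $(1,1)$ has height $3 < 2 + 2$ in
$\J \oplus \K$, and \eqref{eq:multi} fails.  The closures of $\J$ and
$\K$ are reflexive, so the criterion in Theorem~\ref{thm:convex}
cannot be tested on closures.
\end{exm}

\section{Sums of convex sets meeting at a rational point}
\label{sec:affine}

Suppose that the affine spans of two convex sets $\J, \K \subseteq
\R^n$ meet in a single rational point $\vp \in \J \cap \K$.  Put
$\cC := \cone \J$ and $\cD := \cone \K$, so that
$\cone(\J \oplus \K) = \cC + \cD$.  Following \cite[Section~5]{BJM},
call $\J \oplus \K$ an \emph{affine free sum} if
\begin{equation}\label{eq:affinelattice}
  (\lin \cC + \lin \cD)_\Z = (\lin \cC)_\Z + (\lin \cD)_\Z .
\end{equation}
Let $r$ be the least positive integer with $r\vp \in \Z^n$, and put
$\vv := (r\vp, r)$.

\begin{thm}\label{thm:affine}
An affine free sum $\J \oplus \K$ of arbitrary convex sets satisfies
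\[
  \sigma_{\cone(\J \oplus \K)}(\vz, t) = (1 - \vz^{r\vp} t^r)\,
  \sigma_{\cone \J}(\vz, t)\, \sigma_{\cone \K}(\vz, t)
\]
if and only if at least one of the cones $\cC$ and $\cD$ has the
following property: whenever it contains $\pt{x} + \lambda\vv$ with
$\pt{x} \in \Z^{n+1}$ and $\lambda \in \R$, it also contains
$\pt{x} + \floor{\lambda}\vv$.
\end{thm}

\begin{proof}
The vector $\vv$ is primitive, so a unimodular change of coordinates
makes it the last standard basis vector.  The factor
$1 - \vz^{r\vp}t^r$ becomes $1 - t$.  In the new coordinates, put
$\cC_\lambda := \{\va \in \R^n : (\va, \lambda) \in \cC\}$ for
$\lambda \in \R$, and slice $\cD$ and $\cC + \cD$ in the same way.
The stated property of $\cC$ becomes $(\cC_\lambda)_\Z =
(\cC_{\floor{\lambda}})_\Z$ for all $\lambda$.

We check that slices have every property of dilates that was used
above.  They are nested, because all three cones are convex and
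contain $\vv$.  Doubling $\lambda$ doubles the slice, and
$(\cC + \cD)_k = \bigcup_{\lambda + \mu = k} (\cC_\lambda + \cD_\mu)$.
The original last coordinate is nonnegative on the three cones and
positive on $\vv$, so the indices of the slices containing a given
point are bounded below.  Thus heights exist, although they may now be
negative integers.  Finally, let $U, W \subseteq \R^n$ be the
projections of $\lin \cC$ and $\lin \cD$ along $\vv$.  The affine
spans meet only in $\vp$, so $\lin \cC \cap \lin \cD = \R\vv$ and
$U \cap W = \{\pt{0}\}$.  By \eqref{eq:affinelattice},
$(U + W)_\Z = U_\Z + W_\Z$.

The proofs of Proposition~\ref{prop:additive} (without its last
assertion) and of Theorem~\ref{thm:convex} therefore apply word for
word, with $\cC_\lambda$, $\cD_\lambda$, $(\cC + \cD)_\lambda$, $U$,
$W$ in place of $\lambda\J$, $\lambda\K$, $\lambda(\J \oplus \K)$,
$\lin \J$, $\lin \K$, and with indices of either sign.
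\end{proof}

For compact $\J$, the property in Theorem~\ref{thm:affine} says that a
lattice point of $\cC$, moved in the direction $-\vv$ as far as $\cC$
allows, always stops at a lattice point.  This is the hypothesis of
\cite[Theorem~5.4]{BJM}.  So Theorem~\ref{thm:affine} recovers that
result and supplies the converse asked for in \cite[Remark~5.5]{BJM}.
For rational polytopes the converse was already known; see that remark
and~\cite{Bruns}.

\end{document}
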